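# Moduli of holomorphic triples for every value of the stability parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of α-semistable holomorphic triples on a curve of genus $g\ge2$ is known to be irreducible when $\alpha\ge 2g-2$. We remove the restriction on α. For all ranks, degrees and allowed values of α, we prove that the moduli space is non-empty and connected, and we list its irreducible components. We show that it is irreducible if and only if it is normal, if and only if it has rational singularities. This always happens for $\alpha>g-1$, and this bound is optimal on every curve. We also determine exactly when the stable locus is smooth.

## 1. Introduction

Let $X$ be a smooth connected projective complex curve of genus $g\ge 2$, with canonical bundle $\omega$. A *triple* $T=(E_1,E_2,\phi)$ of type $(n_1,n_2,d_1,d_2)$ consists of vector bundles $E_i$ of rank $n_i\ge1$ and degree $d_i$, and a map $\phi:E_2\to E_1$. For $\alpha\in\mathbb R$ put
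$$\tau_1=\frac{d_1+d_2+\alpha n_2}{n_1+n_2},\qquad \tau_2=\tau_1-\alpha,\qquad \theta_i(F)=\deg F-\tau_i\operatorname{rk}F .$$
A *subtriple* is a pair of subsheaves $F_i\subset E_i$ with $\phi(F_2)\subset F_1$. The triple is *α-semistable* if $\theta_1(F_1)+\theta_2(F_2)\le0$ for all subtriples. It is *α-stable* if the inequality is strict for all non-zero proper subtriples. These are the usual slope conditions.

Let $\mathcal N_\alpha$ be the projective moduli scheme of α-semistable triples, and let $\mathcal N^s_\alpha$ be its stable locus. Put $n=\min(n_1,n_2)$ and
$$\alpha_m=\frac{d_1}{n_1}-\frac{d_2}{n_2},\qquad \alpha_M=\frac{2\max(n_1,n_2)}{|n_1-n_2|}\,\alpha_m,$$
$$D=(g-1)(n_1^2+n_2^2-n_1n_2)+n_2d_1-n_1d_2,$$
with $\alpha_M=\infty$ if $n_1=n_2$. The space $\mathcal N_\alpha$ is empty unless $0\le\alpha_m\le\alpha\le\alpha_M$. At the endpoints it is a product of two moduli spaces of bundles [BGG]. We therefore assume throughout that
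$$0\le\alpha_m<\alpha<\alpha_M .$$

### Previous results

Bradlow, García-Prada and Gothen [BGG, Theorem A] proved that for $\alpha\ge2g-2$ the space $\mathcal N^s_\alpha$ is non-empty, smooth and irreducible of dimension $D+1$. They conjectured that $\mathcal N_\alpha$ is irreducible in the same range.

Together with Heinloth they later proved this conjecture, in the more general setting of chains [BGGH, Theorems 3.2 and 4.1]. They showed that the semistable stack is irreducible for $\alpha>2g-2$ and that its coarse space is irreducible for $\alpha=2g-2$.

Both proofs use wall-crossing, with cohomological estimates that require $\alpha\ge 2g-2$. Below $2g-2$, the results I know of concern special situations, such as $n=1$, or α in the first or last chamber, or α so large that $\phi$ must have maximal rank [BGG, §§6–8].

### New results

Call a pair of integers $(r,e)$ *admissible* if $0<r<n$ and
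$$d_2-(n_2-r)\tau_2\ \le\ e\ \le\ d_1-(n_1-r)\tau_1 .\tag{1}$$
Call it *strictly admissible* if both inequalities in (1) are strict. Let $\mathcal A_\alpha$ and $\mathcal A^s_\alpha$ be the finite sets of admissible and strictly admissible pairs. Put
$$\chi_{r,e}=(n_2-r)(d_1-e)-(n_1-r)(d_2-e)-(g-1)(n_1-r)(n_2-r).$$

**Theorem 1.** *Let $(\mathcal N,\mathcal A)$ be either $(\mathcal N_\alpha,\mathcal A_\alpha)$ or $(\mathcal N_\alpha^s,\mathcal A_\alpha^s)$. Let $Z_0\subset\mathcal N$ be the closure of the set of classes of triples with $\operatorname{rk}\phi=n$. Let $Z_{r,e}\subset \mathcal N$ be the closure of the set of classes of triples for which $\operatorname{im}\phi$ is a subbundle of rank $r$ and degree $e$.*

**(a)** *$\mathcal N$ is non-empty. Its irreducible components, listed without repetition, are $Z_0$ and the $Z_{r,e}$ with $(r,e)\in\mathcal A$ and $\chi_{r,e}\le0$.*

- *The component $Z_0$ is generically smooth of dimension $D+1$, and its birational type is independent of α.*
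- *If $(r,e)$ is strictly admissible, the component $Z_{r,e}$ is generically smooth of dimension $D+1-\chi_{r,e}$. Otherwise it contains no stable point.*

**(b)** *Every component meets $Z_0$. In particular $\mathcal N$ is connected.*

**(c)** *The following are equivalent:*

1. *$\chi_{r,e}>0$ for all $(r,e)\in\mathcal A$;*
2. *$\mathcal N$ is normal and has rational singularities;*
3. *$\mathcal N$ is normal;*
4. *$\mathcal N$ is irreducible.*

*When these hold, $\mathcal N^s_\alpha$ is a local complete intersection.*

**(d)** *$\mathcal N^s_\alpha$ is singular if and only if there are $(r,e)\in\mathcal A^s_\alpha$ and integers $s,f$ with*
$$1\le s\le n-r,\qquad \tau_1<f/s<\tau_2+2g-2 .\tag{2}$$

The interval in (2) has length $2g-2-\alpha$, so (d) contains the smoothness theorem of [BGG].

**Corollary 2.**

1. *If $\alpha>g-1$, then $\mathcal N_\alpha$ is an irreducible normal projective variety of dimension $D+1$, with rational singularities and dense stable locus.*
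2. *If $\alpha\ge g-1$, then $\mathcal N^s_\alpha$ is an irreducible local complete intersection with rational singularities.*
3. *On every curve, both bounds are optimal. So is the bound $\alpha\ge2g-2$ for the smoothness of $\mathcal N^s_\alpha$.*

*Proof.* By (1), an admissible pair satisfies
$$\chi_{r,e}\ge(n_1-r)(n_2-r)(\alpha-g+1),$$
with strict inequality if it is strictly admissible. This gives the first two statements.

For the third, take the type $(3,3,2d,d)$ with $d>0$. Then $\alpha_m=d/3$, $\tau_1=(d+\alpha)/2$ and $\tau_2=(d-\alpha)/2$. The pair $(2,d)$ is admissible for $\alpha\le d$ and strictly admissible for $\alpha<d$, and $\chi_{2,d}=d-g+1$.

If $d=g-1$, then $\mathcal N_{g-1}$ is reducible, and $\mathcal N^s_\alpha$ is reducible for all $\alpha_m<\alpha<g-1$. If $d=2g-2$, then (2) holds with $(s,f)=(1,d)$ for all $\alpha_m<\alpha<2g-2$. ∎

The first statement also strengthens the known results in the range $\alpha\ge 2g-2$. It gives normality and rational singularities at $\alpha=2g-2$, the value relevant to $\mathrm U(p,q)$-Higgs bundles.

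**Example.** Let $n_1=n_2=2$ and $0<d=d_1-d_2\le g-1$. Besides $Z_0$, the space $\mathcal N_\alpha^s$ has one component for each integer $e$ with $|4e-d_1-d_2|<2(d-\alpha)$. Each of these components has dimension $D+1+(g-1-d)$.

### Method and credits

We do not use wall-crossing. We stratify by the rank and degree of $\operatorname{im}\phi$. The resulting dimension count is modelled on the one of Russo and Teixidor i Bigas [RT, §2] for maps to a general bundle.

To find stable points in the strata and in their intersections, we prove a weighted, many-step form of Lange's conjecture (Proposition 5). The unweighted two-step case is in [RT], and successive extensions on a general curve are treated in [Tei]. The principle that generic semistability is decided by a few canonical subobjects appears in [BGGH] and [Boz].

Rational singularities are obtained from Mustață's jet criterion [Mus], which Budur [Bud] used in a similar way for quiver moment maps.

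## 2. The parameter space and its strata

Duality $T\mapsto T^*$ preserves (semi)stability and changes the type to $(n_2,n_1,-d_2,-d_1)$ [BGG, §2]. It replaces $(\tau_1,\tau_2)$ by $(-\tau_2,-\tau_1)$. Theorem 1 is invariant under duality if we replace $e$ by $-e$ and $f$ by $s(2g-2)-f$. **We therefore assume $n_1\ge n_2$.**

Direct computation gives
$$\eta:=\theta_2(E_2)=-\theta_1(E_1)=\frac{n_1n_2}{n_1+n_2}(\alpha-\alpha_m)>0 .\tag{3}$$
If $n_1>n_2$, it also gives
$$d_1-d_2-(n_1-n_2)\tau_1=\frac{n_2(n_1-n_2)}{n_1+n_2}(\alpha_M-\alpha)>0.\tag{4}$$

We write $K$, $I$, $Q$ for the kernel, image and cokernel of $\phi$, and $\chi(F,F')=\dim\operatorname{Hom}(F,F')-\dim\operatorname{Ext}^1(F,F')$. If $I$ has rank $r$ and degree $e$, then $\chi(K,Q)=\chi_{r,e}$, and (1) says that $\theta_2(K)\le0\le\theta_1(Q)$.

**Lemma 3.** *Let $T$ be semistable. Then $\theta_2(K')\le 0$ for every non-zero subsheaf $K'\subset K$, and $\theta_1(Q')\ge0$ for every non-zero quotient $Q'$ of $Q$. The inequalities are strict if $T$ is stable. Moreover $\phi\ne0$.*

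*Proof.* Use the subtriples $(0,K')$ and $(\ker(E_1\to Q'),E_2)$. By (3), $K\neq E_2$. ∎

### The parameter space

Fix a line bundle $L$ of large degree. Let $U^{ss}$ be the scheme of semistable triples together with bases of $H^0(E_1\otimes L)$ and $H^0(E_2\otimes L)$. A product $G$ of two general linear groups acts on it, and $[U^{ss}/G]$ is the stack of semistable triples.

By the GIT construction [Sch], there is a good quotient $\pi:U^{ss}\to\mathcal N_\alpha$, and the closed orbits are those of the polystable triples. (An irrational α may be replaced by a nearby rational one.) Stable triples are simple, so the stable locus $U^s\to\mathcal N^s_\alpha$ is a principal $G/\mathbb C^*$-bundle.

Write $U$ for $U^{ss}$ or $U^s$, according to the case of Theorem 1, and put $\delta=D+\dim G$.

The pairs of bundles with bases form a smooth scheme $B$ of dimension $\dim G+(g-1)(n_1^2+n_2^2)$. Locally on $B$, the complex $R\operatorname{Hom}(E_2,E_1)$ is represented by a map of vector bundles $H^0\to H^1$. Then $U$ is open in the subscheme of the total space of $H^0$ defined by $\operatorname{rk}H^1$ equations. Since $\dim B+\chi(E_2,E_1)=\delta$, we obtain:

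**(∗)** *Every component of $U$ has dimension at least $\delta$. If $\dim U=\delta$, then $U$ is a local complete intersection.*

The deformation complex of $T$ is
$$C^\bullet:\quad \mathcal End\,E_1\oplus\mathcal End\,E_2\xrightarrow{\ c\ }\mathcal Hom(E_2,E_1),\qquad c(\xi_1,\xi_2)=\phi\xi_2-\xi_1\phi ;\tag{5}$$
see [BGG, §3]. Its Euler characteristic is $-D$. By Serre duality, $\mathbb H^2(C^\bullet)^*=\operatorname{Hom}(Q,K\otimes\omega)$. Hence at a point $u\in U$ over $T$,
$$\dim T_uU=\delta+\dim\operatorname{Hom}(Q,K\otimes\omega)=\delta+\dim\operatorname{Ext}^1(K,Q).\tag{6}$$

### Standard facts

**(F1)** The stack of coherent sheaves of rank $r$ and given degree is smooth and irreducible of dimension $(g-1)r^2$, when non-empty. The stack of exact sequences $0\to F'\to F\to F''\to0$ is a vector bundle stack of relative dimension $-\chi(F'',F')$ over the stack of pairs $(F',F'')$. See [Hof, Appendix] and [GHS, §3].

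**(F2)** For $r\geq 1$ and $e\le e'$, the stack of injections $F\hookrightarrow F'$ between bundles of rank $r$ and degrees $e,e'$ is irreducible. This follows from (F1), applied with torsion quotient. By elementary modifications, every $F$ occurs and every $F'$ occurs.

**(F3)** (Hirschowitz; see [RT, Theorem 1.2].) A general pair of bundles $(K,Q)$ of given ranks and degrees with $\chi(K,Q)\le0$ satisfies $\operatorname{Hom}(K,Q)=0$.

### The strata

Let $\mathfrak S_{r,e}$ be the locally closed substack of the stack of all triples over which $Q$ is flat of rank $n_1-r$ and degree $d_1-e$. In particular $\mathfrak S_0:=\mathfrak S_{n_2,d_2}$ is the open substack on which $\phi$ is injective.

**Lemma 4.** *The stack $\mathfrak S_0$ is smooth and irreducible of dimension $D$. For $0<r<n_2$, the stack $\mathfrak S_{r,e}$ is smooth and irreducible of dimension $D-\chi_{r,e}$, and $Q$ is locally free at its general point.*

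*Proof.* If $Q$ is flat in a family, then $I$ and $K$ are flat and their formation commutes with base change. So $\mathfrak S_{r,e}$ is the stack of pairs of exact sequences
$$0\to K\to E_2\to I\to0,\qquad 0\to I\to E_1\to Q\to0,\tag{7}$$
subject to the open condition that $E_1$ and $E_2$ are locally free. By (F1) it is smooth and irreducible of dimension
$$-\chi(K,K)-\chi(I,I)-\chi(Q,Q)-\chi(I,K)-\chi(Q,I).$$
Expanding $D=-\chi(E_1,E_1)-\chi(E_2,E_2)+\chi(E_2,E_1)$ by means of (7) shows that this number is $D-\chi(K,Q)$. For $r<n_2$, local freeness of $Q$ is a non-empty open condition. ∎

Let $U_0$ and $U_{r,e}$ be the preimages of these strata in $U$. By Lemma 3,
$$U=U_0\sqcup\bigsqcup_{(r,e)\in\mathcal A}U_{r,e}.\tag{8}$$
Since $G$ is connected, each non-empty piece is smooth and irreducible, of dimension $\delta$ or $\delta-\chi_{r,e}$ respectively.

## 3. Subbundles of a general flag

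Consider the stack $\mathrm{Fl}$ of flags of subbundles $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_\ell=E$ with fixed ranks and degrees. By (F1) it is smooth and irreducible. The map sending a flag to the tuple of its graded pieces is smooth and surjective.

Fix an index $p$ and real numbers $\sigma$ and $w\ge0$. For a subsheaf $F\subset E$ put
$$\Theta(F)=\deg F-\sigma\operatorname{rk}F+w\operatorname{rk}(F\cap V_p).$$
This function attains a maximum, and it does so only at subbundles. We allow $F=0$ and $F=E$.

**Proposition 5.** *For a general flag, every subbundle that maximizes $\Theta$ is one of the $V_i$.*

*Proof.* Let $\mathfrak p\subset\mathcal End\,E$ be the bundle of endomorphisms preserving the flag. For a subbundle $F$, let $\mathcal H_F$ be the saturation of the image of $\mathfrak p\to\mathcal Hom(F,E/F)$.

Choose a basis of the generic fibre of $E$ adapted to both $F$ and the flag. It shows that $\mathcal H_F$ consists of the maps $u$ that satisfy, at the generic point of $X$,
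$$u(F\cap V_i)\subset (V_i+F)/F\quad\text{for all }i.\tag{9}$$
If $\mathcal H_F=0$, then $F$ is $\mathfrak p$-invariant, so it is one of the $V_i$.

*Step 1: if $F$ maximizes $\Theta$, then $\deg\mathcal H_F\le0$.*

Suppose not. Then $\mathcal H_F^*$ has negative degree, so it is not nef. Hence there are a finite cover $\rho:Y\to X$ by a smooth connected curve and a line subbundle $N\subset\rho^*\mathcal H_F$ of positive degree [Laz, Proposition 6.1.18]. We may take $\rho$ Galois. Define $\Theta_Y$ on subsheaves of $\rho^*E$ by the same formula as $\Theta$, with $\sigma$ and $w$ multiplied by $\deg\rho$.

Since $w\ge0$, we have
$$\Theta_Y(F'+F'')+\Theta_Y(F'\cap F'')\ge\Theta_Y(F')+\Theta_Y(F'').$$
So a sum of maximizers of $\Theta_Y$ is a maximizer, and there is a largest one. It is a Galois-invariant subbundle, so its generic fibre descends and it is the pullback of a subbundle of $E$. Therefore $\max\Theta_Y=\deg\rho\cdot\max\Theta$, and $\tilde F=\rho^*F$ maximizes $\Theta_Y$.

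The inclusion of $N$ gives a non-zero map $u:\tilde F\otimes N\to\rho^*E/\tilde F$. Write its kernel as $F'\otimes N$ and its image as $F''/\tilde F$. Then
$$\operatorname{rk}F'+\operatorname{rk}F''=2\operatorname{rk}\tilde F,\qquad \deg F'+\deg F''=2\deg\tilde F+\operatorname{rk}(u)\deg N .$$
Put $V=\rho^*V_p$. By (9), at the generic point $u$ embeds $(\tilde F\cap V)/(F'\cap V)$ into
$$\big(F''\cap(V+\tilde F)\big)/\tilde F\cong(F''\cap V)/(\tilde F\cap V).$$
It follows that $\Theta_Y(F')+\Theta_Y(F'')>2\Theta_Y(\tilde F)$, a contradiction.

*Step 2: deforming the flag.*

Let $S\to\mathrm{Fl}$ be a smooth morphism from a smooth irreducible variety. The *type* of a subbundle $F$ consists of $\deg F$ and the numbers $\operatorname{rk}(F\cap V_i)$. Only finitely many types with $\Theta\ge0$ occur over $S$. Each is parametrized by a locally closed subset of a relative Quot scheme. After shrinking $S$, each of these types occurs either over every point or over none.

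Among the types that occur, take any one with the largest value of $\Theta$. By generic smoothness, there are a smooth variety $S'$, a smooth map $S'\to S$, and a family $\mathcal F$ of subbundles of this type parametrized by $S'$. Let $\mathcal V_i\subset\mathcal E$ be the family of flags on $X\times S'$. Fix $z\in S'$ and put $F=\mathcal F_z$.

Every $\xi\in H^1(\mathfrak p)$ is the Kodaira–Spencer class of a tangent vector to $S'$ at $z$. Trivialize the corresponding first-order deformation of the flag over an affine cover $(X_a)$ of $X$. Over $X_a$, the deformation of $F$ is then given by a section $u_a$ of $\mathcal Hom(F,E/F)$. Up to sign, the cocycle $(u_a-u_b)$ is the image of a cocycle representing $\xi$.

The maps $\mathcal F\to\mathcal E/\mathcal V_i$ have constant rank near the generic point of $X\times\{z\}$, so their kernels are subbundles there. Thus a generic section $x$ of $F\cap V_i$ extends to a first-order section $x+\varepsilon y$ of $\mathcal F$ with $y\in V_i$. Since $u_a(x)=y\bmod F$, the map $u_a$ satisfies (9). So each $u_a$ is a section of $\mathcal H_F$.

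Hence $H^1(\mathfrak p)\to H^1(\mathcal H_F)$ is zero. It is also surjective, because $\mathfrak p\to\mathcal H_F$ is generically surjective and $X$ is a curve. So $H^1(\mathcal H_F)=0$, and Riemann–Roch gives $\deg\mathcal H_F\ge(g-1)\operatorname{rk}\mathcal H_F$.

By Step 1, $\mathcal H_F=0$, so $F=V_i$ for some $i$. Finally, in any flag the only subbundle with the type of $V_i$ is $V_i$ itself. ∎

## 4. Constructing stable triples

Let $1\le r\le n_2$. Consider bundles $E_1,E_2$ of the given ranks and degrees, with flags of subbundles
$$0=V_0\subsetneq\dots\subsetneq V_k\subsetneq E_2,\qquad 0\subsetneq W_0\subsetneq\dots\subsetneq W_l=E_1,$$
such that $E_2/V_k$ and $W_0$ have rank $r$. We allow $k=0$ and $l=0$. Put $w=\eta/r>0$ and
$$\Theta_2(F)=\theta_2(F)-w\big(\operatorname{rk}F-\operatorname{rk}(F\cap V_k)\big)\qquad(F\subset E_2),$$
$$\Theta_1(F)=\theta_1(F)+w\operatorname{rk}(F\cap W_0)\qquad(F\subset E_1).$$
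Call the flag in $E_i$ *good* if it satisfies the conclusion of Proposition 5 for $\Theta_i$.

**Proposition 6.** *Suppose that both flags are good and that*
$$\theta_2(V_i)\le0\quad(0<i\le k),\qquad\theta_1(E_1/W_j)\ge0\quad(0\le j<l).\tag{10}$$
*Then every injection of sheaves $E_2/V_k\to W_0$ defines a semistable triple. Its subtriples with $\theta_1(F_1)+\theta_2(F_2)=0$ are among the pairs $(0,V_i)$ and $(W_j,E_2)$. If all the inequalities in (10) are strict, the triple is stable.*

*Proof.* By (3),
$$\Theta_2(V_i)=\theta_2(V_i),\quad\Theta_2(E_2)=0,\quad\Theta_1(0)=0,\quad\Theta_1(W_j)=-\theta_1(E_1/W_j).$$
Since the flags are good, (10) shows that $\Theta_1$ and $\Theta_2$ both have maximum $0$.

For a subtriple we have $\phi(F_2)\subset F_1\cap W_0$. Therefore
$$\theta_1(F_1)+\theta_2(F_2)=\Theta_1(F_1)+\Theta_2(F_2)+w\big(\operatorname{rk}\phi(F_2)-\operatorname{rk}(F_1\cap W_0)\big)\le0 .$$
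If equality holds, then $F_1$ and $F_2$ are maximizers, so they belong to the flags. Moreover $\operatorname{rk}\phi(F_2)=\operatorname{rk}(F_1\cap W_0)$. This leaves only the listed pairs. On these, $\theta_1+\theta_2$ equals $\theta_2(V_i)$ and $-\theta_1(E_1/W_j)$ respectively, which gives the last assertion. ∎

**Remark 7.** By Proposition 5, the tuples of graded pieces of good flags contain a dense open substack of the product of the corresponding stacks of bundles.

In each application below, the graded pieces of both flags come from a single parameter stack. This is a product of stacks of bundles and of stacks of injections as in (F2), so it is irreducible. For each flag separately, it surjects onto the stack of all tuples of graded pieces. Hence, for a general parameter, both flags can be chosen good. We list graded pieces starting with the subbundle and ending with the quotient.

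## 5. Components, connectedness and smoothness

### Proof of Theorem 1(a)

*There is a stable triple with $\phi$ injective.* Apply Proposition 6 with $r=n_2$ and $k=0$. If $n_1=n_2$, take $l=0$ and a general injection $E_2\hookrightarrow E_1$. If $n_1>n_2$, let $E_1$ have general graded pieces $(E_2,F)$, where $F$ has rank $n_1-n_2$ and degree $d_1-d_2$. Then $\theta_1(F)>0$ by (4).

Thus the open set $U_0$ is non-empty, and its closure is a component of $U$. A stable point of $U_0$ has closed orbit and lies on no other component. For any two values of α, the stable injective triples form non-empty open substacks of the same irreducible stack $\mathfrak S_0$. So the birational type of $Z_0$ is independent of α.

*The other components of $U$.* By (8), every other component is the closure of some $U_{r,e}$ with $(r,e)\in\mathcal A$. By (∗), it must satisfy $\chi_{r,e}\le0$.

Conversely, let $(r,e)\in\mathcal A$ with $\chi_{r,e}\le0$. Take general bundles $K,I,Q$ with ranks and degrees
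$$(n_2-r,\,d_2-e),\qquad(r,\,e),\qquad(n_1-r,\,d_1-e).$$
By (F3), $\operatorname{Hom}(K,Q)=0$. Apply Proposition 6 with graded pieces $(K,I)$ for $E_2$, graded pieces $(I,Q)$ for $E_1$, and the identity of $I$. Condition (10) is exactly (1), so we obtain a triple $T$ in $U_{r,e}$.

By Proposition 6, the intermediate terms of a Jordan–Hölder filtration of $T$ are among $(0,K)$ and $(I,E_2)$. So the associated polystable triple $\operatorname{gr}T$ still has kernel $K$, image $I$ and cokernel $Q$. At a point $u\in U_{r,e}$ over $\operatorname{gr}T$, formula (6) gives
$$\dim T_uU=\delta-\chi_{r,e}=\dim U_{r,e}.$$
Hence $U$ is smooth at $u$, and $\overline{U_{r,e}}$ is the unique component of $U$ through $u$.

*Passing to the quotient.* The components of $U$ are closed and $G$-invariant, so their images are closed and cover $\mathcal N$. By Lemma 4, these images are $Z_0$ and the listed $Z_{r,e}$.

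We have shown that each component of $U$ contains a closed orbit $Gu$ lying on no other component. A closed invariant set whose image contains $\pi(u)$ must contain $Gu$. So none of the images is contained in another, and they are the components of $\mathcal N$.

Generic smoothness and the dimensions follow because $U^s\to\mathcal N^s_\alpha$ is a principal $G/\mathbb C^*$-bundle. If $(r,e)$ is not strictly admissible, then $U_{r,e}$ misses the open set $U^s$ by Lemma 3. So does its closure, and $Z_{r,e}$ has no stable point. ∎

### Proof of Theorem 1(b)

**Lemma 8.** *Let $T$ be a triple with $Q$ locally free, and let $\psi:K\to Q$ be injective. Then there is a family of triples $T_t$, $t\in\mathbb A^1$, with $T_0\cong T$ and with $\phi_t$ injective for $t\neq0$.*

*Proof.* Cover $X$ by two affine open sets, and split the sequences (7) over each. Then $E_2$ is obtained by gluing two copies of $K\oplus I$ along $(x,y)\mapsto(x+\beta y,y)$. Likewise $E_1$ is obtained by gluing two copies of $I\oplus Q$ along $(y,q)\mapsto(y+\gamma q,q)$. Here $\beta:I\to K$ and $\gamma:Q\to I$ are defined on the overlap.

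Define $\phi_t:K\oplus I\to I\oplus Q$ by $\phi_t(x,y)=(y,t\psi x)$. On the overlap define automorphisms
$$A_2(x,y)=(x+\beta y,\ y),\qquad A_1(y,q)=(y,\ q+t\psi\beta y),$$
$$B_2(x,y)=(x,\ y+t\gamma\psi x),\qquad B_1(y,q)=(y+\gamma q,\ q).$$
They satisfy $\phi_tA_2=A_1\phi_t$ and $\phi_tB_2=B_1\phi_t$. So $\phi_t$ defines a map from the bundle glued along $A_2B_2$ to the bundle glued along $A_1B_1$. At $t=0$ we recover $T$. ∎

Let $(r,e)\in\mathcal A$. We construct a triple in $U_{r,e}$ with $Q$ locally free and with an injection $K\to Q$. In both cases below we apply Proposition 6 with the identity of $I$.

- If $n_1=n_2$, then $K$ and $Q$ have the same rank, and $\deg Q-\deg K=d_1-d_2\ge0$. Take a general $I$ and a general injection $K\hookrightarrow Q$. Use graded pieces $(K,I)$ for $E_2$ and $(I,Q)$ for $E_1$.
- If $n_1>n_2$, take general bundles $K,I,F$, with $F$ of rank $n_1-n_2$ and degree $d_1-d_2$. Use graded pieces $(K,I)$ for $E_2$ and $(I,K,F)$ for $E_1$. Then $K$ is a subbundle of $Q=E_1/I$.

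Condition (10) follows from (1) and (4). It is strict if $(r,e)$ is strictly admissible. So the triple lies in $U_{r,e}$.

By Lemma 8 and the openness of (semi)stability, the triple also lies in the closure of $U_0$. Hence every component of $U$ meets $\overline{U_0}$. Applying $\pi$ proves (b). ∎

### Proof of Theorem 1(d)

Take $U=U^s$. It is connected, and it contains the non-empty smooth open set $U_0$ of dimension $\delta$. By (∗) and (6), it is singular if and only if some stable triple has
$$\operatorname{Hom}(Q,K\otimes\omega)\ne0 .$$

Suppose such a triple exists. Then $K\neq 0$, so the rank and degree $(r,e)$ of $I$ form a strictly admissible pair. Let $J$ be the image of a non-zero map $Q\to K\otimes\omega$, of rank $s$ and degree $f$. Then $1\le s\le n_2-r$. Lemma 3 gives $\theta_1(J)>0$ and $\theta_2(J\otimes\omega^{-1})<0$, which is (2).

Conversely, fix $r$ and $s$ for which suitable $e$ and $f$ exist. Let $e_-\le e_+$ be the least and greatest integers $e$ with $(r,e)\in\mathcal A^s_\alpha$. Let $f_-\le f_+$ be the least and greatest integers $f$ satisfying (2). Take general injections
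$$I_-\hookrightarrow I_+,\qquad J_-\hookrightarrow J_+,$$
where $I_\pm$ has rank $r$ and degree $e_\pm$, and $J_\pm$ has rank $s$ and degree $f_\pm$. Use the graded pieces
$$(J_+\otimes\omega^{-1},\ K',\ I_-)\ \text{ for }E_2,\qquad (I_+,\ Q',\ J_-)\ \text{ for }E_1,$$
where $K'$ and $Q'$ are general bundles of the remaining ranks and degrees.

If one of the remaining ranks is zero, so is the corresponding degree, and we omit that piece. Indeed, if $s=n_2-r$, then $d_2-e_-$ and $f_+-s(2g-2)$ both equal the greatest integer less than $s\tau_2$. If $s=n_1-r$, then $d_1-e_+$ and $f_-$ both equal the least integer greater than $s\tau_1$.

By the choice of $e_\pm$ and $f_\pm$, all the inequalities in (10) are strict. So $I_-\hookrightarrow I_+$ defines a stable triple. For this triple the composite
$$Q\twoheadrightarrow J_-\hookrightarrow J_+\subset K\otimes\omega$$
is non-zero. ∎

## 6. Rational singularities

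In Theorem 1(c), the implication 2⇒3 is trivial, 3⇒4 follows from (b), and 4⇒1 follows from (a). It remains to prove 1⇒2 and the last assertion.

Assume that $\chi_{r,e}>0$ for all $(r,e)\in\mathcal A$. Then $U$ is irreducible of dimension $\delta$. By (∗) it is a local complete intersection, and hence so is $\mathcal N^s_\alpha$. Being Cohen–Macaulay and generically smooth, $U$ is reduced. We use two theorems.

- **Mustață** [Mus, Theorem 0.1 and Proposition 1.4]. A local complete intersection variety $Y$ has rational singularities if, for every $m\ge1$, the $m$-jets centred at singular points form a set of dimension less than $(m+1)\dim Y$.
- **Boutot** [Bou]. A good quotient of a complex variety with rational singularities by a reductive group has rational singularities. In particular it is normal.

Since $U_0$ is smooth, it suffices to prove the following.

**Proposition 9.** *Under this assumption, the $m$-jets of $U$ centred outside $U_0$ form a set of dimension less than $(m+1)\delta$.*

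Put $R=\mathbb C[t]/(t^{m+1})$. An $m$-jet of $U$ gives a map $\phi:\mathcal E_2\to\mathcal E_1$ of locally free $\mathcal O_X\otimes R$-modules. Its reduction modulo $t$ is the central triple, with bundles $E_1,E_2$, kernel $K$ and cokernel $Q$.

Let $c:C^0\to C^1$ be the complex (5) for this map, formed with $\mathcal O_X\otimes R$-linear homomorphisms. Regarded as a complex of coherent sheaves on $X$, it has Euler characteristic $-(m+1)D$. Ranks and degrees below are taken over $\mathcal O_X$.

For $0\le j\le m+1$ put
$$M_j=\phi^{-1}(t^j\mathcal E_1),\qquad L_j=\phi(\mathcal E_2)+t^j\mathcal E_1,$$
$$P_j=\{\psi\in C^1:\ \psi(M_i)\subset L_i\text{ for all }i\le j\}.$$
Then $C^1=P_0\supset P_1\supset\dots\supset P_{m+1}\supset\operatorname{im}c$. For $0\le j\le m$ put
$$K_j=M_{j+1}/tM_j,\qquad Q_j=L_j/L_{j+1}.$$
In particular $K_0=K$ and $Q_0=Q$.

**Lemma 10.** *Let $0\le j\le m$.*

1. *$K_j$ is a subsheaf of $K$, and $Q_j$ is a quotient of $Q$. For some integers $r_j,e_j$, their ranks and degrees are $(n_2-r_j,\,d_2-e_j)$ and $(n_1-r_j,\,d_1-e_j)$.*
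2. *$P_j/P_{j+1}\cong\mathcal Hom(K_j,Q_j)$.*
3. *$P_{m+1}/\operatorname{im}c$ is a torsion sheaf.*

*Proof.* (1) We have $M_{j+1}\cap t\mathcal E_2=tM_j$. So $K_j$ is the image of $M_{j+1}$ in $E_2$, and it lies in $K$. The definitions give an exact sequence
$$0\to K_j\to M_j/tM_j\xrightarrow{\ \phi\ }t^j\mathcal E_1/t^{j+1}\mathcal E_1\to Q_j\to0,\tag{11}$$
whose third term is isomorphic to $E_1$. Since $t^j\mathcal E_2\subset M_j$, the map $E_1\to Q_j$ factors through $Q$.

The cokernel and kernel of $t:M_j\to M_j$ have the same rank and degree, and the kernel is $t^m\mathcal E_2\cong E_2$. So $M_j/tM_j$ has rank $n_2$ and degree $d_2$. Let $r_j,e_j$ be the rank and degree of the image of the middle map in (11).

(2) A section $\psi$ of $P_j$ maps $M_{j+1}$ into $L_j$, and it maps $tM_j$ into $tL_j\subset L_{j+1}$. This defines a map $P_j\to\mathcal Hom(K_j,Q_j)$ with kernel $P_{j+1}$. We check surjectivity on stalks, over the discrete valuation ring $\mathcal O=\mathcal O_{X,x}$.

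Let $h:K_j\to Q_j$. The module $K_j$ is free. By (11) it has torsion-free quotient in $M_j/tM_j$, so it is a direct summand. Hence $h$ lifts and extends to a map $M_j/tM_j\to t^j\mathcal E_1/t^{j+1}\mathcal E_1$. Put $\Lambda=\mathcal O[t]/(t^{j+1})$. Since $t^{j+1}\mathcal E_2\subset tM_j$, we obtain a $\Lambda$-linear map
$$\tilde h:M_j/t^{j+1}\mathcal E_2\to\mathcal E_1/t^{j+1}\mathcal E_1 .$$

The inclusion $M_j/t^{j+1}\mathcal E_2\subset\mathcal E_2/t^{j+1}\mathcal E_2$ splits over $\mathcal O$, because its cokernel embeds in the free $\mathcal O$-module $\mathcal E_1/t^j\mathcal E_1$. Taking the coefficient of $t^j$ gives an isomorphism of functors $\operatorname{Hom}_\Lambda(-,\Lambda)\cong\operatorname{Hom}_{\mathcal O}(-,\mathcal O)$. The target of $\tilde h$ is $\Lambda$-free, so $\tilde h$ extends $\Lambda$-linearly to $\mathcal E_2/t^{j+1}\mathcal E_2$. Lift this extension to $\psi:\mathcal E_2\to\mathcal E_1$.

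By construction $\psi(M_j)\subset t^j\mathcal E_1$. For $i\le j$ we have $t^{j-i}M_i\subset M_j$, and therefore $\psi(M_i)\subset t^i\mathcal E_1\subset L_i$. So $\psi\in P_j$, and $\psi$ induces $h$.

(3) Over $\mathbb C(X)[t]/(t^{m+1})$ we can put $\phi$ in diagonal form, with entries $t^{a_1},\dots,t^{a_{n_2}}$ and $0\le a_u\le m+1$. Put $b_v=a_v$ for $v\le n_2$, and $b_v=m+1$ for $n_2<v\le n_1$. Then
$$\operatorname{rk}K_j=\#\{u:a_u>j\},\qquad\operatorname{rk}Q_j=\#\{v:b_v>j\}.$$
Since $\operatorname{coker}c=\operatorname{coker}(\phi^*)\otimes_{\mathcal O_X\otimes R}\operatorname{coker}\phi$, we get
$$\operatorname{rk}\operatorname{coker}c=\sum_{u,v}\min(a_u,b_v)=\sum_{j=0}^m\operatorname{rk}K_j\operatorname{rk}Q_j .$$
By (2), this is also the rank of $C^1/P_{m+1}$. ∎

*Proof of Proposition 9.* Let $S$ be an irreducible reduced locally closed subscheme of the jet scheme $J_m(U)$, consisting of jets centred outside $U_0$. After replacing $S$ by a dense open subset, we may assume that it is smooth. By generic flatness, we may also assume that the cokernels of the universal map $\phi$ modulo $t^j$ are flat over $S$ for all $j\le m+1$. Fix $z\in S$, and use the notation above for the jet $z$.

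First-order deformations of $(\mathcal E_1,\mathcal E_2,\phi)$ are classified by $\mathbb H^1(C^\bullet)$. Since $U\to[U/G]$ is a $G$-torsor, the Kodaira–Spencer map $T_zJ_m(U)\to\mathbb H^1(C^\bullet)$ has kernel
$$(\operatorname{Lie}G\otimes R)/\mathbb H^0(C^\bullet).$$

Take a tangent vector to $S$ at $z$. Trivialize the resulting deformations of $\mathcal E_1$ and $\mathcal E_2$ over an affine cover $(X_a)$ of $X$. Over $X_a$ the deformed map is $\phi+\varepsilon\psi_a$. The Kodaira–Spencer class is represented by a Čech cocycle $(\xi_{ab},\psi_a)$, with $\xi_{ab}$ in $C^0$.

We claim that $\psi_a\in P_{m+1}$. Let $x\in M_j$. Modulo $t^j$ we have $\varepsilon\psi_a(x)=(\phi+\varepsilon\psi_a)(x)$. So $\varepsilon\psi_a(x)$ vanishes in the cokernel of $\phi+\varepsilon\psi_a$ modulo $t^j$. This cokernel is flat over $\mathbb C[\varepsilon]$, so $\psi_a(x)$ vanishes in its reduction $\mathcal E_1/L_j$. This proves the claim.

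Thus the image of $T_zS$ in $\mathbb H^1(C^\bullet)$ lies in the image of $\mathbb H^1(C')$, where $C'=[C^0\to P_{m+1}]$. We have $\mathbb H^0(C')=\mathbb H^0(C^\bullet)$. By Lemma 10(3), $\mathbb H^2(C')=H^1(P_{m+1}/\operatorname{im}c)=0$. Using Lemma 10(2), we conclude that
$$\begin{aligned}\dim S&\le(m+1)\dim G-\dim\mathbb H^0(C')+\dim\mathbb H^1(C')\\&=(m+1)\dim G-\chi(C^0)+\chi(C^1)-\chi(C^1/P_{m+1})\\&=(m+1)\delta-\sum_{j=0}^m\chi(K_j,Q_j).\end{aligned}$$

If $K_j=0$, the $j$-th term of the sum is zero. If $K_j\ne0$, Lemmas 3 and 10(1) show that $(r_j,e_j)\in\mathcal A$, so the term is $\chi_{r_j,e_j}>0$. Finally $K_0\neq0$, because the jet is centred outside $U_0$. Hence $\dim S<(m+1)\delta$. ∎

This completes the proof of Theorem 1.
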